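\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\begin{document}

\title[Cup products detect discreteness]{Cup products with volume classes \\ detect discreteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucher and Frigerio showed that the bounded volume class of a negatively curved or locally symmetric manifold annihilates the cup product. We prove that this property characterizes discreteness. For a representation of a finitely generated acylindrically hyperbolic group, a non-zero volume class annihilates the cup product if and only if the image is discrete and the kernel is finite. A single class of degree two tests the discreteness of all faithful Zariski dense representations into all simple Lie groups; for free groups and surface groups it can be pulled back from Thompson's group $T$. For free groups of finite rank we also show that no non-zero class in the annihilator is represented by a cocycle which is continuous for a non-discrete group topology.
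\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a group. We write $\Ann(\Gamma)$ for the \emph{annihilator of the cup product} in its real bounded cohomology:
$$
\Ann(\Gamma)=\{\alpha\in H_b^{\geq 1}(\Gamma)\ :\ \alpha\cup\beta=0\ \text{ for every }\beta\in H_b^{\geq 1}(\Gamma)\}\ .
$$
A long series of results shows that products of the familiar bounded classes tend to vanish. This is the case for Brooks classes and their relatives on free groups \cite{BuM,Heu,AB}, and for many classes defined by differential forms \cite{Mar,FM}. Bucher and Frigerio \cite{BF} proved that the annihilator contains the volume class of every manifold with a bounded straightening. On the other hand, Monod and Zhou \cite{MZ} have recently shown that the cup product of a non-abelian free group is not trivial. The problem is thus to understand what distinguishes the classes in the annihilator from the others.

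We solve this problem for volume classes. Every connected centre-free semisimple Lie group $G$ without compact factors carries a class $v_G\in H^n_{cb}(G)$, given by the volume of straight simplices in its $n$-dimensional symmetric space. Section~\ref{vol:sec} defines a notion of \emph{volume class} of a locally compact group which covers both $v_G$ and all the classes considered in \cite{BF}. Locally compact groups are assumed to be second countable, and a homomorphism is called \emph{proper} if it has discrete image and finite kernel.

\begin{thm_intro}\label{main:thm}
Let $\Gamma$ be a finitely generated acylindrically hyperbolic group, let $v$ be a volume class of a locally compact group $G$, and let $\rho\colon\Gamma\to G$ be a homomorphism with $\rho^*v\neq0$. Then
$$
\rho^*v\in\Ann(\Gamma)\quad\Longleftrightarrow\quad \rho\ \text{is proper}\ .
$$
\end{thm_intro}

The theorem applies for instance to all non-elementary hyperbolic groups. The implication from right to left is an adaptation of \cite{BF}. The other implication follows from an obstruction which holds for all continuous classes, in every degree.

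\begin{thm_intro}\label{general:thm}
Let $\rho\colon\Gamma\to G$ be a homomorphism which is not proper. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Gamma$ is finitely generated and acylindrically hyperbolic, and $G$ is locally compact;
\item[(b)] $\Gamma$ is a non-abelian free group of finite rank, and $G$ is any Hausdorff topological group.
\end{enumerate}
Then
$$
\rho^*\big(H^\bullet_{cb}(G)\big)\cap\Ann(\Gamma)=0\ .
$$
In case (a), the distance from $\Ann(\Gamma)$ of a class in the image of $\rho^*$ is equal to its seminorm.
\end{thm_intro}

The case of a discrete group $G$ is included: the annihilator contains no non-zero class inflated from a quotient of $\Gamma$ by an infinite normal subgroup. For Euler classes we obtain, among other things, a converse to \cite[Corollary 2]{BF}.

\begin{cor_intro}\label{euler:cor}
Let $e_b$ denote the real bounded Euler class.
\begin{enumerate}
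\item Let $\Gamma$ be the fundamental group of a closed hyperbolic surface. A non-elementary representation $\rho\colon\Gamma\to\mathrm{PSL}(2,\R)$ is discrete and faithful if and only if $\rho^*e_b\in\Ann(\Gamma)$.
\item Let $\rho\colon F\to\mathrm{Homeo}_+(S^1)$ be an action of a free group of finite rank which preserves no probability measure. If $\rho^*e_b\in\Ann(F)$, then $\rho$ is faithful and its image is discrete in the uniform topology.
\end{enumerate}
\end{cor_intro}

From now on, \emph{simple Lie group} means connected, non-compact, centre-free simple Lie group. For such targets the second factor of the product can be chosen once and for all.

\begin{thm_intro}\label{test:thm}
Every finitely generated acylindrically hyperbolic group $\Gamma$ has a class $\beta\in H^2_b(\Gamma)$ with the following property. For every simple Lie group $G$ and every Zariski dense representation $\rho\colon\Gamma\to G$ with finite kernel,
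$$
\rho(\Gamma)\ \text{is discrete}\quad\Longleftrightarrow\quad\rho^*v_G\cup\beta=0\ .
$$
If $\Gamma$ surjects onto Thompson's group $T$, one may take for $\beta$ the pull-back of the bounded Euler class of $T$. In that case $\rho^*v_G\cup\beta^m\neq0$ for all $m\geq 1$ when $\rho(\Gamma)$ is not discrete.
\end{thm_intro}

Since $T$ is generated by two elements, the last assertion covers non-abelian free groups of finite rank and orientable surface groups of genus at least two. If coefficients are allowed, no hypothesis on the abstract group is needed.

\begin{cor_intro}\label{coeff:cor}
A Zariski dense subgroup $\Gamma$ of a simple Lie group $G$ is discrete if and only if $v_G|_\Gamma\cup\beta=0$ for every isometric Banach $\Gamma$-module $V$ and every $\beta\in H_b^{\geq1}(\Gamma,V)$.
\end{cor_intro}

Bounded classes of non-discrete representations have been studied in degree two by Burger and Iozzi \cite{BI}, and in degree three by Farre \cite{Far}, who exploited the fact that a dense representation approximates other representations on suitable subgroups. We combine this idea with the splitting theorem of Monod and Zhou, from whom we also take the use of $T$. In case (a) of Theorem~\ref{general:thm} we then construct a quotient $K$ of $\Gamma$ such that $\Gamma$ maps densely to $\overline{\rho(\Gamma)}\times K$. In case (b) we replace this quotient by a net of embeddings of a larger free group, along which quasimorphisms extend with uniformly controlled defect.

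We do not obtain a description of the whole annihilator: for classes other than volume classes, we only prove that properness is necessary.

\subsection*{Plan of the paper}
Section~\ref{bc:sec} collects the facts on bounded cohomology that we need. Volume classes and proper homomorphisms are treated in Section~\ref{vol:sec}, and homomorphisms with dense image in Section~\ref{dense:sec}. Section~\ref{ah:sec} contains the proofs of all the results with locally compact target. Arbitrary targets are dealt with in Section~\ref{free:sec}.

\section{Bounded cohomology}\label{bc:sec}
Coefficients are real unless otherwise stated. We compute $H^\bullet_b(\Gamma)$ with the inhomogeneous complex $\ell^\infty(\Gamma^\bullet)$, which is dual to the complex $\ell^1(\Gamma^\bullet)$ of $\ell^1$-chains. The cup product is given by
$$
(f\cup u)(g_1,\dots,g_{n+k})=f(g_1,\dots,g_n)\,u(g_{n+1},\dots,g_{n+k})\ .
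$$
For a topological group $G$, continuous bounded cochains define $H^\bullet_{cb}(G)$. We write $G^\delta$ for the underlying discrete group, and $\kappa^\delta\in H^\bullet_b(G^\delta)$ for the image of $\kappa\in H^\bullet_{cb}(G)$. See \cite{Fri} for background.

\subsection{Detectable classes}
A cochain is \emph{normalized} if it vanishes whenever one of its arguments is the identity. We call a class of positive degree \emph{detectable} if it has a normalized representative $u$ such that $\langle u,\zeta\rangle=1$ for some $\ell^1$-cycle $\zeta$. The next fact goes back to \cite{MM}.

\begin{lemma}\label{two:lem}
For every group $K$, every non-zero class in $H^2_b(K)$ is detectable.
\end{lemma}
\begin{proof}
A $2$-cocycle $u$ satisfies $u(1,g)=u(g,1)=u(1,1)$, and constant $2$-cochains are coboundaries, so we may take $u$ normalized. The identity $\delta f(g,g)=2f(g)-f(g^2)$ gives $\|\delta f\|_\infty\geq\|f\|_\infty$ on $\ell^\infty(K)$. By the closed range theorem, the coboundaries of degree two are therefore exactly the cochains which vanish on all $\ell^1$-cycles.
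\end{proof}

\begin{lemma}\label{slant:lem}
Let $L$ and $K$ be groups, let $\beta\in H^k_b(K)$ be detectable, and let $\eta\in H^n_b(L\times K)$ with $n\geq1$. If $\eta\cup\pr_K^*\beta=0$, then $\eta|_L=0$.
\end{lemma}
\begin{proof}
Let $u$ and $\zeta$ be as in the definition. Recall that the shuffle product $(l_1,\dots,l_p)\times(g_1,\dots,g_k)$ is the signed sum of the shuffles of $((l_1,1),\dots,(l_p,1))$ with $((1,g_1),\dots,(1,g_k))$. It is bounded in each bidegree, so it extends to $\ell^1$-chains, and $\partial(x\times\zeta)=\partial x\times\zeta$. Hence the formula
$$
(f/\zeta)(x)=\langle f,x\times\zeta\rangle
$$
sends bounded cochains on $L\times K$ to bounded cochains on $L$, and commutes with $\delta$.

Let $c$ represent $\eta$. As $u$ is normalized, $c\cup\pr_K^*u$ vanishes on every shuffle having an entry $(l,1)$ in one of the last $k$ places. Only the trivial shuffle remains, so $(c\cup\pr_K^*u)/\zeta=c|_L$. If $c\cup\pr_K^*u=\delta P$, we get $c|_L=\delta(P/\zeta)$.
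\end{proof}

\subsection{Deflation}
We will use the following result.

\begin{thm}[{Monod--Zhou \cite[Theorem 3.1 and Remark 4.2]{MZ}}]\label{MZ:thm}
Let $\lambda\colon E\to Q$ be a surjective homomorphism of groups. Then $\lambda^*$ has a left inverse $\sigma^*\colon H^\bullet_b(E)\to H^\bullet_b(Q)$ which preserves cup products and does not increase seminorms.
\end{thm}

\section{Volume classes}\label{vol:sec}
In this section we use homogeneous cochains. Let a locally compact group $G$ act continuously and properly on a manifold $X$. Let $\mathcal M(X)$ be the space of finite signed Borel measures on $X$, with the total variation norm.

\begin{defn}
A \emph{volume cocycle} is a bounded $G$-equivariant cocycle
$$\mu\colon G^{n+1}\longrightarrow\mathcal M(X)\ ,\qquad n\geq1\ ,$$
whose total mass $\mu(g_0,\dots,g_n)(X)$ is a continuous function on $G^{n+1}$. The class of this function in $H^n_{cb}(G)$ is called a \emph{volume class}.
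\end{defn}

\subsection{Manifolds with a bounded straightening}
Let $M$ be a Riemannian $n$-manifold with a bounded straightening $\str$ in the sense of \cite[Definition 3.1]{BF}, and let $\omega$ be a bounded $n$-form on $M$. Take $G=\pi_1(M)$ and $X=\widetilde M$, fix $o\in X$, and set
\begin{equation}\label{mu:eq}
\mu(g_0,\dots,g_n)(A)=\int_{\str(g_0o,\dots,g_no)}\mathbf 1_A\,\widetilde\omega\ .
\end{equation}
The cocycle identity follows from Stokes' theorem, by testing against smooth functions. The resulting volume class is the class $[\omega]_b$ of \cite{BF}.

\subsection{Semisimple Lie groups}\label{ss:sub}
The symmetric space $X$ of a simple Lie group $G$ has a $G$-equivariant bounded straightening whose simplices depend continuously, in the $C^1$ topology, on their vertices. One takes projective simplices for $\mathbb H^2$ and for $\mathrm{SL}(3,\R)/\mathrm{SO}(3)$ \cite{Buc}, and barycentric simplices otherwise \cite{LS}. Formula \eqref{mu:eq}, applied to the Riemannian volume form, defines a volume class $v_G$.

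For a product $G=G_1\times\dots\times G_m$ of simple Lie groups, let $v_G$ be the cup product of the pull-backs of the $v_{G_i}$. It is a volume class: take the cup product of the volume cocycles, using the product of measures.

By Borel's theorem, each $G_i$ has a torsion-free uniform lattice $\Lambda_i$. The restriction of $v_G$ to $\Lambda_1\times\dots\times\Lambda_m$ evaluates on the fundamental class to the volume of the corresponding closed manifold. In particular,
\begin{equation}\label{nonzero:eq}
v_G^\delta\neq0\quad\text{in}\ H^\bullet_b(G^\delta)\ .
\end{equation}

\subsection{Proper homomorphisms}
The argument of \cite[Section 4]{BF} carries over to our setting, with a partition of unity in place of a fundamental domain.

\begin{prop}\label{proper:prop}
Let $v$ be a volume class of $G$ and let $\rho\colon\Gamma\to G$ be proper. Then $\rho^*v\cup\beta=0$ for every isometric Banach $\Gamma$-module $V$ and every $\beta\in H^k_b(\Gamma,V)$ with $k\geq1$.
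\end{prop}
\begin{proof}
Since $\Gamma$ acts properly on $X$, there is a Borel function $\chi\geq0$ whose translates $\chi_\gamma=\chi\circ\rho(\gamma)^{-1}$ add up to $1$. Put
$$
I_\gamma(\gamma_0,\dots,\gamma_n)=\int_X\chi_\gamma\,d\mu(\rho(\gamma_0),\dots,\rho(\gamma_n))\ .
$$
Each $I_\gamma$ is a cocycle, the function $\sum_\gamma|I_\gamma|$ is bounded by $\|\mu\|_\infty$, and $I=\sum_\gamma I_\gamma$ represents $\rho^*v$. Let $u$ represent $\beta$ and put $u_\gamma=u(\gamma,\cdot\,,\dots,\cdot)$, so that $\delta u_\gamma=u$. Then
$$
P=\sum_{\gamma\in\Gamma}I_\gamma\cup u_\gamma
$$
converges absolutely at each point and is bounded. It is $\Gamma$-equivariant, because $\Gamma$ permutes the summands. Finally $\delta P=(-1)^nI\cup u$.
\end{proof}

\section{Homomorphisms with dense image}\label{dense:sec}
We first extend Theorem~\ref{MZ:thm} from surjective to dense homomorphisms.

\begin{prop}\label{dense:prop}
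Let $L$ be a metrizable group, and let $\phi\colon\Gamma\to L$ have dense image. There is a homomorphism of graded algebras
$$
\Theta\colon H^\bullet_b(\Gamma)\longrightarrow H^\bullet_b(L^\delta)
$$
which does not increase seminorms and satisfies $\Theta(\phi^*\kappa)=\kappa^\delta$ for every $\kappa\in H^\bullet_{cb}(L)$.
\end{prop}
\begin{proof}
Let $E<\Gamma^{\mathbb N}$ be the group of the sequences $(\gamma_j)$ such that $\phi(\gamma_j)$ converges. Taking the limit defines a homomorphism $\lambda\colon E\to L^\delta$, which is onto by density. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define $A\colon\ell^\infty(\Gamma^n)\to\ell^\infty(E^n)$ by
$$
(Af)\big((\gamma^1_j),\dots,(\gamma^n_j)\big)=\lim_{j\to\mathcal U}f(\gamma^1_j,\dots,\gamma^n_j)\ .
$$
This is a cochain map of norm one which preserves cup products. If $c$ is a continuous bounded cochain on $L$, then $A\phi^*c=\lambda^*c$. So $\Theta=\sigma^*\circ A$ has the required properties, where $\sigma^*$ is given by Theorem~\ref{MZ:thm}.
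\end{proof}

Together with \eqref{nonzero:eq}, this gives non-zero products of volume classes.

\begin{cor}\label{product:cor}
Let $G_1,\dots,G_m$ be simple Lie groups, $m\geq1$. If the homomorphism $(\rho_1,\dots,\rho_m)\colon\Gamma\to G_1\times\dots\times G_m$ has dense image, then
$$\rho_1^*v_{G_1}\cup\dots\cup\rho_m^*v_{G_m}\neq0\ .$$
\end{cor}

The next statement is our criterion for a class to lie outside the annihilator.

\begin{prop}\label{criterion:prop}
Let $H$ be a metrizable group and $K$ a discrete group, and suppose that $(\rho,q)\colon\Gamma\to H\times K$ has dense image. Let $\beta\in H^k_b(K)$ be detectable, and let $\kappa\in H^n_{cb}(H)$ with $n\geq1$.
\begin{enumerate}
\item If $\rho^*\kappa\neq0$, then $\rho^*\kappa\cup q^*\beta\neq0$.
\item If $\alpha\in H^n_b(\Gamma)$ and $\alpha\cup q^*\beta=0$, then $\|\rho^*\kappa-\alpha\|\geq\|\rho^*\kappa\|$.
\end{enumerate}
\end{prop}
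\begin{proof}
Apply Proposition~\ref{dense:prop} to $\phi=(\rho,q)$, and define
$$
\Pi\colon H^n_b(\Gamma)\longrightarrow H^n_b(\Gamma)\ ,\qquad \Pi(\alpha)=\rho^*\big(\Theta(\alpha)|_{H^\delta}\big)\ .
$$
The map $\Pi$ does not increase seminorms. It fixes $\rho^*\kappa$, because $\Theta(\rho^*\kappa)=\pr_H^*\kappa^\delta$. If $\alpha\cup q^*\beta=0$, then
$$
\Theta(\alpha)\cup\pr_K^*\beta=\Theta(\alpha\cup q^*\beta)=0\ ,
$$
so $\Pi(\alpha)=0$ by Lemma~\ref{slant:lem}. Both assertions follow.
\end{proof}

\section{Acylindrically hyperbolic groups}\label{ah:sec}
We now construct the quotient $K$ required by Proposition~\ref{criterion:prop}.

\subsection{Small cancellation quotients}
An acylindrically hyperbolic group $\Gamma$ has a hyperbolic Cayley graph on which its action is acylindrical and non-elementary \cite{Osi}. Once such a graph is fixed, a subgroup is called \emph{suitable} if it is non-elementary and normalizes no non-trivial finite subgroup of $\Gamma$. We use the following facts.
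\begin{enumerate}
\item[(F1)] The group $\Gamma$ has a largest finite normal subgroup, and the quotient by it is acylindrically hyperbolic \cite[Section 5]{Hul}.
\item[(F2)] If $S<\Gamma$ and $S\cap\gamma S\gamma^{-1}$ is infinite for every $\gamma\in\Gamma$, then $S$ is non-elementary \cite[Section 7]{Osi}.
\item[(F3)] Among the finite subgroups of $\Gamma$ normalized by a non-elementary subgroup $S$, there is a largest one $E(S)$ \cite[Section 5]{Hul}.
\item[(F4)] If $\Gamma$ is finitely generated and $S$ is suitable, then $\Gamma$ has an acylindrically hyperbolic quotient onto which $S$ surjects \cite[Theorem 1.5]{Hul}.
\item[(F5)] Any two finitely generated acylindrically hyperbolic groups have a common acylindrically hyperbolic quotient \cite[Corollary 1.6]{Hul}.
\item[(F6)] $H^2_b(\Gamma)\neq0$ \cite{HO,Osi}.
\end{enumerate}

\begin{lemma}\label{comm:lem}
Let $\Gamma$ be finitely generated and acylindrically hyperbolic, and let $S<\Gamma$ be infinite and commensurable with all its conjugates. Then $\Gamma$ has an acylindrically hyperbolic quotient $q\colon\Gamma\to K$ such that $q(S)=K$ and $K$ is also a quotient of $T*T$.
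\end{lemma}
\begin{proof}
By (F1) we may assume that $\Gamma$ has no non-trivial finite normal subgroup. By (F2), $S$ is non-elementary.

If $S'$ is normal of finite index in $S$, then $S$ normalizes $E(S')$, whence $E(S')=E(S)$. Every subgroup of finite index in $S$ contains such an $S'$, so the same equality holds for all of them. It follows that
$$\gamma E(S)\gamma^{-1}=E(\gamma S\gamma^{-1})=E(S)\quad\text{for every}\ \gamma\in\Gamma\ .$$
Thus $E(S)$ is trivial and $S$ is suitable. Apply (F4), and then apply (F5) to the resulting quotient and to the free product $T*T$.
\end{proof}

A locally compact group is \emph{almost connected} if its group of components is compact.

\begin{lemma}\label{T:lem}
Every homomorphism from $T$ to an almost connected locally compact group is trivial.
\end{lemma}
\begin{proof}
By the Gleason--Yamabe theorem we may assume that the target is a Lie group with finitely many components. The group $T$ is infinite, simple and finitely generated. It therefore has no non-trivial finite quotient and, by Malcev's theorem, no non-trivial finite-dimensional linear representation. So its image lies in the identity component and in the kernel of the adjoint representation. This image is then abelian, hence trivial.
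\end{proof}

\begin{prop}\label{quotient:prop}
Let $\rho\colon\Gamma\to H$ have dense image in a locally compact group, and let $U<H$ be an open almost connected subgroup. Let $K$ be a quotient of $T*T$, and let $q\colon\Gamma\to K$ satisfy $q(\rho^{-1}(U))=K$. Then $(\rho,q)$ has dense image in $H\times K$.
\end{prop}
\begin{proof}
Let $N$ be the closure of $\rho(\ker q)$. It is normalized by $\rho(\Gamma)$, so it is normal in $H$. Since $\Gamma=\rho^{-1}(U)\cdot\ker q$, the open subgroup $UN$ contains $\rho(\Gamma)$, and is therefore equal to $H$. Hence $H/N\cong U/(U\cap N)$ is almost connected.

Now $\rho$ induces a homomorphism $K\to H/N$ with dense image, which is trivial by Lemma~\ref{T:lem}. So $N=H$. This means that every fibre of $q$ has dense image in $H$.
\end{proof}

\subsection{Proofs for locally compact targets}

\begin{proof}[Proof of Theorem~\ref{general:thm}(a)]
Let $H$ be the closure of $\rho(\Gamma)$, and $H^0$ its identity component. By van Dantzig's theorem, $H/H^0$ has a compact open subgroup. Its preimage $U<H$ is open, almost connected and commensurable with its conjugates. So $S=\rho^{-1}(U)$ is commensurable with its conjugates in $\Gamma$. It is infinite, since otherwise $\rho$ would be proper.

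Let $q\colon\Gamma\to K$ be given by Lemma~\ref{comm:lem}. By Proposition~\ref{quotient:prop}, $(\rho,q)$ has dense image in $H\times K$. By (F6) and Lemma~\ref{two:lem}, there is a detectable class in $H^2_b(K)$. The conclusion follows from Proposition~\ref{criterion:prop}, applied to the restrictions to $H$ of the classes in $H^\bullet_{cb}(G)$.
\end{proof}

Theorem~\ref{main:thm} is the combination of Theorem~\ref{general:thm}(a) and Proposition~\ref{proper:prop}. It implies Corollary~\ref{euler:cor}(1). Indeed, for $\mathrm{PSL}(2,\R)$ the class $e_b$ is a non-zero multiple of the volume class, and the real bounded Euler class of a circle action vanishes only if the action preserves a probability measure \cite[Chapter 10]{Fri}.

For the next two proofs, note that a Zariski dense subgroup of a simple Lie group is either discrete or dense, because the Lie algebra of its closure is an ideal.

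\begin{proof}[Proof of Theorem~\ref{test:thm}]
Let $q\colon\Gamma\to K$ be given by Lemma~\ref{comm:lem} with $S=\Gamma$. Choose a non-zero class $\beta_0\in H^2_b(K)$ and put $\beta=q^*\beta_0$. These choices do not involve $G$ or $\rho$.

If $\rho(\Gamma)$ is discrete, then $\rho^*v_G\cup\beta=0$ by Proposition~\ref{proper:prop}. Otherwise $\rho(\Gamma)$ is dense, and $\rho^*v_G\neq0$ by Corollary~\ref{product:cor}. Proposition~\ref{quotient:prop}, with $U=H=G$, shows that $(\rho,q)$ has dense image. Hence $\rho^*v_G\cup\beta\neq0$ by Lemma~\ref{two:lem} and Proposition~\ref{criterion:prop}.

If $\Gamma$ surjects onto $T$, take instead $K=T$, and let $\beta_0$ be its bounded Euler class. No power of the Euler class vanishes in $H^\bullet(T,\R)$ \cite{GS}, and cup powers of a normalized cocycle are normalized. So every $\beta_0^m$ is detectable, and the same argument applies to it.
\end{proof}

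\begin{proof}[Proof of Corollary~\ref{coeff:cor}]
The discrete case is Proposition~\ref{proper:prop}. If $\Gamma$ is not discrete, it is dense, and by a theorem of Breuillard and Gelander \cite{BG} it contains a free group $F$ of rank two which is still dense in $G$. By Theorem~\ref{test:thm}, there is a bounded homogeneous $2$-cocycle $u$ on $F$ with $v_G|_F\cup[u]\neq0$.

Choose a map $r\colon\Gamma\to F$ which is equivariant for left multiplication by $F$ and is the identity on $F$. The formula
$$
\widetilde u(\gamma_0,\gamma_1,\gamma_2)(gF)=u\big(r(g^{-1}\gamma_0),r(g^{-1}\gamma_1),r(g^{-1}\gamma_2)\big)
$$
defines a bounded equivariant cocycle on $\Gamma$ with values in $\ell^\infty(\Gamma/F)$. Restriction to $F$, followed by evaluation at the trivial coset, takes $v_G|_\Gamma\cup[\widetilde u]$ to $v_G|_F\cup[u]$. So the former class is not zero.
\end{proof}

\section{Free groups}\label{free:sec}
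Let $F$ be a free group with a fixed finite basis containing two distinct elements $a$ and $b$. Let $F'=F*F_2$, with the basis $x_1,\dots,x_r$ formed by those of the two factors. Let $\pi\colon F'\to F$ and $q\colon F'\to F_2$ be the retractions, and put $s_i=\pi(x_i)$. Each $s_i$ is either a basis element or trivial.

A quasimorphism $\varphi$ has \emph{defect} $D(\varphi)=\|\delta\varphi\|_\infty$, and it is \emph{antisymmetric} if $\varphi(g^{-1})=-\varphi(g)$ for all $g$.

\subsection{A uniform extension lemma}
Quasimorphisms are known to extend from hyperbolically embedded subgroups \cite{HO}. We need a version for subgroups built from an arbitrary non-trivial element, with constants independent of that element.

\begin{lemma}\label{marker:lem}
There is an integer $N$, depending only on $r$, with the following property. For every $g\in F\setminus\{1\}$ there is a homomorphism $w\colon F'\to F$ such that:
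\begin{enumerate}
\item each $s_i^{-1}w(x_i)$ is a product of at most $N$ conjugates of $g$ by elements of length at most $N$;
\item for every antisymmetric quasimorphism $\varphi$ on $F'$ which vanishes at $x_1,\dots,x_r$, there is a quasimorphism $\psi$ on $F$ with $\psi\circ w=\varphi$ and $D(\psi)\leq9D(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: definition of $w$.} Write $g$ as a reduced word. The word $xgx^{-1}$ is reduced for at least two letters $x\in\{a^{\pm1},b^{\pm1}\}$. Choose one with $x\neq b^{-1}$, and set
$$
h=bxgx^{-1}b^{-1}\ ,\qquad y=haha^{-1}\ ,\qquad z=ha^{-1}ha\ .
$$
The words $y$ and $z$ are distinct and have the same length $\ell$, and every positive word in them is reduced. Put $C=6r+4$ and
$$
n_i=C+4+2i\ ,\qquad m_i=zy^{n_i}z\ ,\qquad d_i=ab^{3i}\ ,\qquad w(x_i)=s_i\,d_i^{-1}m_id_i\ .
$$
Assertion (1) is clear from these formulas. We call the words $m_i^{\pm1}$ \emph{markers}. Each of them has length greater than $6\ell+C$.

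\smallskip
\emph{Step 2: two distinct occurrences of markers in a reduced word share fewer than $3\ell$ letters.} Call a segment of the word \emph{periodic} if any two of its letters at distance $\ell$ agree. If two periodic segments share at least $\ell$ letters, their union is periodic. So the central part $y^{\pm n_i}$ of an occurrence of $m_i^{\pm1}$ lies in a unique maximal periodic segment, which we call its \emph{core}. Since $y\neq z$, the core extends the central part by fewer than $\ell$ letters on each side. Its position inside the marker thus depends only on the marker, and its length lies in $[n_i\ell,(n_i+2)\ell)$.

Suppose that two occurrences share at least $3\ell$ letters. Their central parts share at least $\ell$ letters, so they have the same core. The length of the core shows that they have the same index $i$. Their signs agree, since otherwise the core would be a non-empty reduced word equal to its own inverse. Hence the two occurrences coincide.

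It follows that no occurrence contains another, so occurrences are ordered from left to right. Moreover, no letter belongs to three occurrences: the middle one would be covered by the other two, and would have length less than $6\ell$.

\smallskip
\emph{Step 3: reading the markers.} For $f\in F$, list the occurrences of markers in the reduced word $f$ from left to right, and write $x_i^{\pm1}$ for each occurrence of $m_i^{\pm1}$. This gives a word $\theta(f)$, which need not be reduced. We claim that
\begin{equation}\label{read:eq}
\theta(w(\xi))=\xi\quad\text{for every reduced word}\ \xi=x_{i_1}^{\varepsilon_1}\cdots x_{i_p}^{\varepsilon_p}\in F'\ .
\end{equation}
We may assume $p\geq1$. By definition,
\begin{equation}\label{word:eq}
w(\xi)=t_0\,m_{i_1}^{\varepsilon_1}\,t_1\cdots t_{p-1}\,m_{i_p}^{\varepsilon_p}\,t_p\ ,
\end{equation}
where the $t_k$ are reduced words of length at most $C$. The word $t_0$ ends with $a^{-1}$, and $t_p$ begins with $a$. Between markers of indices $i$ and $j$ stands the reduced form of
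$$ab^{3i}sb^{-3j}a^{-1}\ ,\qquad\text{with}\ s\in\{1,\,s_j,\,s_i^{-1},\,s_i^{-1}s_j\}\ .$$
If this element is non-trivial, its reduced form begins with $a$ and ends with $a^{-1}$. If it is trivial, then $i=j$, and the two markers are equal because $\xi$ is reduced. Since $m_i$ begins with $b$ and ends with $a$, there is no cancellation in \eqref{word:eq}.

An occurrence of a marker other than those displayed in \eqref{word:eq} cannot contain a displayed one. It therefore meets at most two of them and at most one $t_k$. By Step 2 its length is less than $6\ell+C$, which is impossible. This proves \eqref{read:eq}.

\smallskip
\emph{Step 4: definition of $\psi$.} Let $D=D(\varphi)$. Given any word $\xi$ in the $x_i^{\pm1}$, cut it wherever a letter is followed by its inverse, and let $\Phi(\xi)$ be the sum of the values of $\varphi$ on the pieces. Then $\Phi$ vanishes on single letters, changes sign under inversion, and satisfies
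$$
|\Phi(\xi\xi')-\Phi(\xi)-\Phi(\xi')|\leq D
$$
for the concatenation of any two words. Set $\psi=\Phi\circ\theta$. This function is antisymmetric, and $\psi\circ w=\varphi$ by \eqref{read:eq}.

If a product $f_1f_2$ in $F$ has no cancellation, then Step 2 gives $\theta(f_1f_2)=\theta(f_1)\,\xi\,\theta(f_2)$, where $\xi$ has at most two letters. Hence
$$|\psi(f_1f_2)-\psi(f_1)-\psi(f_2)|\leq3D\ .$$
For arbitrary $f,f'\in F$, write $f=f_1t$, $f'=t^{-1}f_2$ and $ff'=f_1f_2$, all without cancellation. Applying the last inequality three times yields $D(\psi)\leq9D$.
\end{proof}

\subsection{Proofs for arbitrary targets}

\begin{proof}[Proof of Theorem~\ref{general:thm}(b)]
Let $c\in\ell^\infty(F^n)$ be the pull-back by $\rho\colon F\to G$ of a continuous bounded cocycle, and suppose that $[c]\in\Ann(F)$. We must show that $[c]=0$.

The pairs $(u,P)\in\ell^\infty(F^2)\times\ell^\infty(F^{n+1})$ with $\delta u=0$ and $\delta P=c\cup u$ form a Banach space. By hypothesis, it projects onto the space of bounded $2$-cocycles. The open mapping theorem provides a constant $B$ such that, for every bounded $2$-cocycle $u$, the product $c\cup u$ has a primitive of norm at most $B\|u\|_\infty$.

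Fix a non-zero class $\beta\in H^2_b(F_2)$. As $F'$ is free, $q^*\beta=[\delta\varphi]$ for a homogeneous quasimorphism $\varphi$ on $F'$. After subtracting a homomorphism, we may assume that $\varphi$ vanishes at every $x_i$.

Since $\rho$ is not proper, there is a net $(g_\nu)$ in $F\setminus\{1\}$ with $\rho(g_\nu)\to1$. Let $w_\nu$ and $\psi_\nu$ be given by Lemma~\ref{marker:lem} for $g_\nu$ and $\varphi$. By part (1) of the lemma, $\rho(w_\nu(x_i))\to\rho(s_i)$ for every $i$. So $\rho\circ w_\nu$ converges pointwise to $\rho\circ\pi$, and by continuity $w_\nu^*c$ converges pointwise to $\pi^*c$.

Choose $P_\nu$ with $\delta P_\nu=c\cup\delta\psi_\nu$ and $\|P_\nu\|_\infty\leq9BD(\varphi)$. Pulling back by $w_\nu$, we obtain
$$
\delta(w_\nu^*P_\nu)=w_\nu^*c\cup\delta\varphi\ .
$$
The cochains $w_\nu^*P_\nu$ are uniformly bounded, so a subnet converges pointwise to a bounded cochain $P$ on $F'$. It satisfies $\delta P=\pi^*c\cup\delta\varphi$, which gives
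$$
\pi^*[c]\cup q^*\beta=0\quad\text{in}\ H_b^{n+2}(F')\ .
$$
The homomorphism $(\pi,q)\colon F'\to F\times F_2$ is onto. Lemma~\ref{two:lem} and Proposition~\ref{criterion:prop}, applied with the discrete group $H=F$, now show that $\pi^*[c]=0$. Since $\pi$ is a retraction, $[c]=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{euler:cor}(2)]
The class $e_b$ of $\mathrm{Homeo}_+(S^1)$ is represented, up to sign, by the coboundary of the translation number, which is a continuous bounded cocycle. As the action preserves no probability measure, $F$ is non-abelian and $\rho^*e_b\neq0$. If $\rho^*e_b\in\Ann(F)$, then $\rho$ is proper by Theorem~\ref{general:thm}(b). Its kernel is then finite, hence trivial.
\end{proof}

\end{document}
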